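\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\inr}[1]{\langle #1 \rangle}

\title{Direction dependent covariance estimation\\ via the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abdalla and Mendelson on covariance estimation with direction dependent accuracy. The estimator is a matrix fitted to medians of means, and its analysis needs only the inequalities of Chebyshev, Markov and Cauchy--Schwarz, a gaussian change of variables and the parallelogram law. The resulting bound holds for every sample size, and implies theirs under their standing condition on the sample size. We also show that this condition cannot be omitted from their statement.
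\end{abstract}

\section{Introduction}
This note gives an elementary proof that a covariance matrix can be estimated with an error that adapts to the direction. The construction stays close to the one dimensional solution, so we begin there.

Let $x$ be a centred random variable with $(\E x^4)^{1/4}\le\kappa(\E x^2)^{1/2}$. Divide $N$ independent copies of $x^2$ into $K$ blocks, average each block, and let $\widehat\nu_K$ be the median of the averages. It is classical (see \cite{LMsurvey}) that with probability at least $1-e^{-K}$,
\begin{equation}\label{eq:onedim}
|\widehat\nu_K-\E x^2|\le C\kappa^2\,\E x^2\sqrt{\frac KN}.
\end{equation}

Now let $X$ be a random vector in $\R^d$ with covariance $\Sigma$, let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\Sigma$, and put $\sigma^2(u)=\inr{\Sigma u,u}$. The data are independent copies $X_1,\dots,X_N$ of $X$, and the setting is the following.

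\begin{tcolorbox}
\begin{assumption}\label{ass}
$X$ is centred, and for a given $\kappa\ge1$ and all $u\in\R^d$,
$$(\E\inr{X,u}^4)^{1/4}\le\kappa\,\sigma(u).$$
\end{assumption}
\end{tcolorbox}

Fix $\delta\in(0,1)$ and write $\ell=\log(1/\delta)$. For $N$ large enough, the optimal error in the operator norm at confidence $1-\delta$ is of order $\lambda_1\sqrt{(r(\Sigma)+\ell)/N}$, where $r(\Sigma)=\tr(\Sigma)/\lambda_1$; see Abdalla and Zhivotovskiy \cite{AZ} and Oliveira and Rico \cite{OR}. Abdalla and Mendelson \cite[Theorem 1.6]{AM} refined this, in the spirit of a result of Lugosi and Mendelson on the mean \cite{LMdir}. For an absolute constant $\kappa_E$ and some $\kappa_{up}=\kappa_{up}(\kappa)$, their estimator satisfies, with probability at least $1-\delta$, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:AM}
|\inr{(\widehat\Sigma-\Sigma)u,u}|\le\kappa_{up}\left(\sigma^2(u)\sqrt{\frac\ell N}+\max\Big\{\sigma(u),\sqrt{\lambda_{\kappa_E\ell}}\Big\}\sqrt{\frac{\sum_{i\ge\kappa_E\ell/2}\lambda_i}{N}}\right).
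\end{equation}
Their theorem is proved under a standing condition on $N$, which is imposed in \cite[Remark 3.1]{AM} and does not appear in its statement. For an absolute constant $\kappa_0\ge1$, they require that
\begin{equation}\label{eq:size}
N\ge\ell\qquad\text{and}\qquad N\lambda_{\kappa_0\ell}\ge\sum_{i\ge\kappa_0\ell}\lambda_i,
\end{equation}
in fact with an additional large factor on both right-hand sides.

The proof in \cite{AM} builds a distance oracle by the small-ball method and uses it to split $\R^d$ into two subspaces. One subspace is handled by VC theory, the other by the theorem of \cite{AZ}, and the cross term by generic chaining and the majorizing measure theorem. This suggests the following question.

\begin{tcolorbox}
\begin{Question}
Can \eqref{eq:AM} be obtained directly from the argument behind \eqref{eq:onedim}?
\end{Question}
\end{tcolorbox}

It can. Throughout, set
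$$n=\lceil\log(1/\delta)\rceil\qquad\text{and}\qquad T=\sum_{i>n}\lambda_i .$$

\begin{tcolorbox}
\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ with the following property. For all $d$, $N$, $\kappa$ and $\delta\in(0,1)$ there is a positive semi-definite estimator $\widehat\Sigma$ such that, whenever $X$ satisfies Assumption \ref{ass}, with probability at least $1-\delta$, for all $u\in S^{d-1}$,
\begin{equation}\label{eq:main}
|\inr{(\widehat\Sigma-\Sigma)u,u}|\le C\kappa^2\left(\sigma^2(u)\sqrt{\frac nN}+\sigma(u)\sqrt{\frac TN}\right)+C\kappa^4\,\frac TN .
\end{equation}
\end{theorem}
\begin{corollary}[Theorem 1.6 of \cite{AM}]\label{cor:AM}
Under \eqref{eq:size}, this estimator satisfies \eqref{eq:AM} with $\kappa_E=1$ and $\kappa_{up}=C\sqrt{\kappa_0}\,\kappa^4$.
\end{corollary}
\end{tcolorbox}

The estimator uses $\kappa$, as does the one in \cite{AM}, where $\kappa$ sets the trimming level of the oracle. It needs no information on $\Sigma$. When $N\ge\kappa^4r(\Sigma)$, taking the supremum over $u$ in \eqref{eq:main} also reproves the operator norm bound of \cite{AZ,OR} for uncorrupted samples.

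Theorem \ref{thm:main} places no restriction on $N$. For \eqref{eq:AM}, on the other hand, a restriction is unavoidable.

\begin{tcolorbox}
\begin{theorem}[Lower Bound]\label{thm:lower}
Let $\kappa_E,\kappa_{up}>0$, and let $\delta<1/2$ satisfy $\kappa_E\ell>2$. If $N$ is large enough, and the dimension is large enough in terms of $N$, then no matrix-valued estimator satisfies \eqref{eq:AM} with probability at least $1-\delta$ for every centred, nondegenerate gaussian vector.
\end{theorem}
\end{tcolorbox}

The idea behind Theorem \ref{thm:main} is this. The one dimensional argument shows that the vectors at which many blocks are inaccurate form a set of exponentially small gaussian measure. A set that small cannot cover the space with three nearby translates. Hence, for every suitably normalised $u$, there is some $g$ for which $g-u$, $g$ and $g+u$ all avoid it. The error of a block is a quadratic form, so its values at these three points determine its value at $u$.

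Several ingredients have earlier sources. Gaussian perturbation of the direction comes from the PAC-Bayesian work of Catoni and Giulini \cite{Catoni,Giulini,CG}, and is used in \cite{AZ,OR}, for medians in \cite{MiZ}, and for tensors in \cite{ORT}. The closest bound is Giulini's \cite{Giulini}, which has the shape of \eqref{eq:main} with $\tr(\Sigma)$ in place of $T$ and an additional $\log\log N$. She also fits a quadratic form to confidence intervals at several scales, as we do; this type of adaptation goes back to Lepski \cite{Lepski}. Medians of means were applied to covariance matrices in \cite{MZ}, and errors relative to $\Sigma+\lambda I_d$ were studied in \cite{OsR}. Recovering a value of a function from its values at random points is the self-correction principle of \cite{BLR}. What appears to be new is its use on block errors, where it removes the need to compare a smoothed process with the original one. None of these works is used in the proofs.

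\vskip0.3cm
As for notation, $C$ denotes absolute constants, which we do not optimise, and $|\cdot|$ is the Euclidean norm. A non-integer index of an eigenvalue is rounded up, and $\lambda_i=0$ for $i>d$. The numbering of \cite{AM} is that of the February 2024 arXiv version.

Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}, and nothing else depends on it. Theorem \ref{thm:main} and Corollary \ref{cor:AM} are proved in Sections \ref{sec:mom} and \ref{sec:matrix}.

\section{The Lower Bound}\label{sec:lower}
If the sample is too small, \eqref{eq:AM} would locate the leading eigenvector more accurately than the data allow.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $N$ with $\kappa_{up}(\sqrt\ell+1)\le\sqrt N/2$, and work in $\R\times\R^d$. For $\theta\in\R^d$ let $X=(\xi,\xi\theta+Z)$, where $\xi\sim\mathcal N(0,1)$ and $Z\sim\mathcal N(0,I_d/d)$ are independent. Its covariance $\Sigma_\theta$ is given by
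$$\sigma^2(x,y)=(x+\inr{\theta,y})^2+|y|^2/d,$$
so $\lambda_2\le1/d$ and $\sum_{i\ge2}\lambda_i\le1$. Since $\kappa_E\ell>2$, the eigenvalue $\lambda_1$ does not occur in \eqref{eq:AM}.

Suppose that an estimator as in the statement exists. We may take it symmetric, say $\widehat\Sigma=\left(\begin{smallmatrix}a&b^{\top}\\ b&D\end{smallmatrix}\right)$ with $a\in\R$. Put $w=\theta-b/a$, with $b/a:=0$ if $a=0$. Say that $\theta$ \emph{fits} if \eqref{eq:AM} holds in all directions for $\Sigma=\Sigma_\theta$.

If $\theta$ fits, the direction $(1,0)$ gives $a\ge1/2$. For $y\in S^{d-1}$, the vector $u=(-\inr{\theta,y},y)$ has $\sigma^2(u)=1/d$ and $1\le|u|^2\le1+|\theta|^2$, so \eqref{eq:AM} for $u/|u|$ gives
$$\big|a\inr{w,y}^2+\inr{(D-bb^{\top}/a)y,y}\big|=|\inr{\widehat\Sigma u,u}|\le\frac{2(1+|\theta|^2)}{\sqrt d}.$$
Suppose that $\theta'$ fits as well, and let $w'=\theta'-b/a$. Subtracting, and using $\|pq^{\top}+qp^{\top}\|_{2\to2}\ge|p||q|$ for $p=w+w'$ and $q=w-w'$, we get
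\begin{equation}\label{eq:two}
|w+w'|\,|w-w'|\le2\|ww^{\top}-w'w'^{\top}\|_{2\to2}\le\frac{8(2+|\theta|^2+|\theta'|^2)}{\sqrt d}.
\end{equation}

Now draw $\theta\sim\mathcal N(0,I_d/d)$ and then the sample. Given the sample, $\theta$ is gaussian with covariance $\tau^2I_d/d$, where $\tau^2=(1+\sum_{i\le N}\xi_i^2)^{-1}$. Let $\theta'$ be a conditionally independent copy of $\theta$. Then both fit with probability at least $1-2\delta$.

Given the sample, each of $w\pm w'$ is gaussian with covariance $2\tau^2I_d/d$. Projecting onto a hyperplane orthogonal to its mean shows that $\PP(|w\pm w'|<\tau)\le\PP(\chi^2_{d-1}<d/2)$, which tends to $0$ as $d\to\infty$. Also, $|\theta|^2,|\theta'|^2\le2$ with probability tending to $1$. Thus \eqref{eq:two} yields $\PP(\tau^2\le48/\sqrt d)\ge1-2\delta-o(1)$. This is false for large $d$, because $\tau>0$ and the law of $\tau$ does not depend on $d$.
\end{proof}

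\section{The Median of Means in Every Direction}\label{sec:mom}
For an integer $1\le K\le N$, fix disjoint sets $I_1,\dots,I_K\subset\{1,\dots,N\}$, each of cardinality $m=\lfloor N/K\rfloor\ge N/(2K)$. For $u\in\R^d$, let $\widehat\nu_K(u)$ be the median, that is, the $\lceil K/2\rceil$-th smallest, of the numbers
$$\frac1m\sum_{i\in I_j}\inr{X_i,u}^2,\qquad j=1,\dots,K.$$
Set $L=9e^{25}\kappa^2$. The next statement says that \eqref{eq:onedim} holds in all directions at once if $T/K$ is added to the variance.

\begin{proposition}\label{prop:mom}
Let $n\le K\le N$. With probability at least $1-e^{-2K}$, for all $u\in S^{d-1}$,
$$|\widehat\nu_K(u)-\sigma^2(u)|\le L\sqrt{\frac KN}\left(\sigma^2(u)+\frac TK\right).$$
\end{proposition}

\begin{proof}
It suffices to prove this with any fixed $t>T$ in place of $T$, since the corresponding events decrease as $t\downarrow T$. Let $H=\Sigma+(t/K)I_d$, and let $\gamma$ be the centred gaussian measure with covariance $H^{-1}$. Then
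\begin{equation}\label{eq:trace}
\int\sigma^2(v)\,d\gamma(v)=\sum_{i=1}^d\frac{\lambda_i}{\lambda_i+t/K}\le n+\frac{KT}{t}\le2K.
\end{equation}
Put $\eta=e^{25}\kappa^2\sqrt{K/N}$ and consider the quadratic forms
$$Q_j(v)=\frac1m\sum_{i\in I_j}\inr{X_i,v}^2-\sigma^2(v).$$
Say that block $j$ \emph{fails} at $v$ if $|Q_j(v)|>\eta\,\sigma^2(v)$. Let $B$ be the random set of all $v\in\R^d$ at which at least $K/6$ blocks fail.

\medskip\noindent\textbf{Step 1 - the set $B$ is small.}
Fix $v$. By Chebyshev's inequality and Assumption \ref{ass}, a block fails at $v$ with probability at most $\kappa^4/(m\eta^2)\le2e^{-50}$. The blocks are independent, so a union bound over the possible sets of failing blocks gives
$$\PP(v\in B)\le2^K(2e^{-50})^{K/6}\le e^{-7K}.$$
By Fubini's theorem, $\E\gamma(B)\le e^{-7K}$. By Markov's inequality, with probability at least $1-e^{-2K}$,
$$\gamma(B)\le e^{-5K}.$$
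Fix a sample for which this holds. The rest of the proof is deterministic.

\medskip\noindent\textbf{Step 2 - three points outside $B$.}
Let $u\in\R^d$ be any vector with $\inr{Hu,u}=K$. Under $\gamma$, the functional $\inr{Hu,\cdot}$ has variance $K$. A change of variables and the Cauchy--Schwarz inequality give
$$\gamma(B\pm u)=\int_Be^{\mp\inr{Hu,v}-K/2}\,d\gamma(v)\le e^{K/2}\sqrt{\gamma(B)}\le e^{-2}.$$
Also $\gamma(B)\le e^{-2}$, and $\gamma(\{v:\sigma^2(v)>4K\})\le1/2$ by \eqref{eq:trace}. Since $3e^{-2}+1/2<1$, there is a point $g$ with
$$g-u,\ g,\ g+u\notin B\qquad\text{and}\qquad\sigma^2(g)\le4K.$$

\medskip\noindent\textbf{Step 3 - the parallelogram law.}
Fewer than $K/6$ blocks fail at each of these three points, so more than $K/2$ blocks fail at none of them. For such a block, apply the parallelogram law first to $Q_j$ and then to $\sigma^2$:
\begin{align*}
2|Q_j(u)|&=|Q_j(g+u)+Q_j(g-u)-2Q_j(g)|\\
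&\le\eta\big(\sigma^2(g+u)+\sigma^2(g-u)+2\sigma^2(g)\big)\\
&=\eta\big(2\sigma^2(u)+4\sigma^2(g)\big)\le18\eta K,
\end{align*}
where we used that $\sigma^2(u)\le\inr{Hu,u}=K$. As this holds for a majority of the blocks,
$$|\widehat\nu_K(u)-\sigma^2(u)|\le9\eta\inr{Hu,u}.$$
Both sides are homogeneous of degree two, so the inequality extends to all $u\in\R^d$. On the sphere, its right-hand side is $L\sqrt{K/N}\,(\sigma^2(u)+t/K)$.
\end{proof}

\section{From Medians to a Matrix}\label{sec:matrix}
The best $K$ in Proposition \ref{prop:mom} is about $n+T/\sigma^2(u)$, which is unknown and varies with $u$. We therefore fit one matrix to all values of $K$ together.

\subsection{Construction of the Estimator}
Let $K_*=\lfloor N/(4L^2)\rfloor$. If $K_*<n$, set $\widehat\Sigma=0$.

Otherwise, call a pair $(A,t)$ \emph{feasible} if $A$ is a positive semi-definite matrix, $t\ge0$, and for all integers $n\le K\le K_*$ and all $u\in S^{d-1}$,
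\begin{equation}\label{eq:feasible}
|\widehat\nu_K(u)-\inr{Au,u}|\le L\sqrt{\frac KN}\left(\inr{Au,u}+\frac tK\right).
\end{equation}
\emph{Let $(\widehat\Sigma,\widehat t\,)$ be a feasible pair with the smallest $t$.}

The minimum is attained. Indeed, the feasible set is closed and convex, and it contains $(0,t)$ for large $t$. Moreover, $L\sqrt{K/N}\le1/2$ for $K\le K_*$, so \eqref{eq:feasible} forces $\inr{Au,u}\le2\widehat\nu_n(u)+t$. Among the minimisers we take the unique one of least Hilbert--Schmidt norm, which makes $\widehat\Sigma$ a Borel function of the sample.

\subsection{Proof of Theorem \ref{thm:main}}
If $K_*<n$, then $2L\sqrt{n/N}>1$, and the error $\sigma^2(u)$ of the zero matrix satisfies \eqref{eq:main}. So assume that $K_*\ge n$.

By Proposition \ref{prop:mom}, the pair $(\Sigma,T)$ is feasible with probability at least
$$1-\sum_{K\ge n}e^{-2K}\ge1-e^{-n}\ge1-\delta.$$
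On that event, $\widehat t\le T$. Fix $u\in S^{d-1}$, and write $s=\sigma^2(u)$ and $\Delta=|\inr{(\widehat\Sigma-\Sigma)u,u}|$. Add the inequalities \eqref{eq:feasible} for $(\Sigma,T)$ and $(\widehat\Sigma,\widehat t\,)$, and use $\inr{\widehat\Sigma u,u}\le s+\Delta$. This gives $\Delta\le L\sqrt{K/N}\,(\Delta+2s+2T/K)$. Since $L\sqrt{K/N}\le1/2$,
$$\Delta\le\frac{4L}{\sqrt N}\left(s\sqrt K+\frac T{\sqrt K}\right)\qquad\text{for all }n\le K\le K_*.$$
Choose $K=\min\{K_*,\,n+\lceil T/s\rceil\}$, or $K=K_*$ if $s=0$. Then
$$s\sqrt K\le s\sqrt{2n}+\sqrt{sT}\qquad\text{and}\qquad\frac T{\sqrt K}\le\sqrt{sT}+\frac T{\sqrt{K_*}}.$$
Finally, $K_*\ge N/(8L^2)$, and therefore
$$\Delta\le8L\left(\sigma^2(u)\sqrt{\frac nN}+\sigma(u)\sqrt{\frac TN}\right)+12L^2\,\frac TN,$$
which is \eqref{eq:main}. \qed

\subsection{Proof of Corollary \ref{cor:AM}}
We compare \eqref{eq:main} with \eqref{eq:AM} term by term. Note that $\lambda_\ell=\lambda_n$ and $T\le\sum_{i\ge\ell/2}\lambda_i$, which takes care of the middle term of \eqref{eq:main}. By \eqref{eq:size},
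$$T\le\kappa_0\ell\,\lambda_n+\sum_{i\ge\kappa_0\ell}\lambda_i\le2\kappa_0N\lambda_n,$$
so the last term obeys $T/N\le\sqrt{2\kappa_0\lambda_n}\,\sqrt{T/N}$. For the first term, $n\le2\ell$ if $\ell\ge1$. If $\ell<1$, then $n=1$ and $\sigma^2(u)\le\sigma(u)\sqrt{\tr(\Sigma)}$, where $\tr(\Sigma)=\sum_{i\ge\ell/2}\lambda_i$. \qed

\begin{remark}
When $\sigma^2(u)$ and $T/N$ are both much smaller than $\lambda_n$, the bound \eqref{eq:main} is better than \eqref{eq:AM}. The corresponding factor $\sqrt{\lambda_{\kappa_0\ell}}$ in the lower bound of \cite{AM} is derived, in Theorem 2.3 there, for an additive error term that does not depend on $u$. That argument does not exclude this improvement.
\end{remark}

\end{document}
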